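\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\cor}{\mathbf{k}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Cl}{\mathfrak{C}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\HRC}{\widehat{\mathrm{RC}}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\la}{\lambda}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[The Kang-Kashiwara-Tsuchioka isomorphism]
{A short proof of the Kang-Kashiwara-Tsuchioka isomorphism}
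\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kang, Kashiwara and Tsuchioka identified the completions of the affine
Hecke-Clifford and affine Sergeev superalgebras with completed quiver
Hecke-Clifford superalgebras. We give one short proof for both families
and all Dynkin types, including the case $q^2=-1$. The cubic relation
is deduced from the other relations by a torsion argument, and the
quadratic relation comes from a local normal form of a single conic.
\end{abstract}

\maketitle

\section{Introduction}

The quiver Hecke algebras of Khovanov-Lauda and Rouquier \cite{KL,Rou}
describe the affine Hecke algebras of type $A$ near a central
character. This was shown in \cite{BK2,Rou} by rescaling the
intertwiners, a method which goes back to Lusztig \cite{Lus}. In
\cite{KKT}, Kang, Kashiwara and Tsuchioka found the counterpart for the
affine Hecke-Clifford superalgebra \cite{JN} and for its degeneration,
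the affine Sergeev superalgebra \cite{Naz}. If $H_n$ is either of these,
they proved that there is an isomorphism of completions
\[
\HRC_n\simeq\widehat H_n,
\]
where $\RC_n$ is a \emph{quiver Hecke-Clifford superalgebra}
\cite[Theorems 4.4 and 5.4]{KKT}. This isomorphism has been applied to
the category $\mathcal O$ of $\mathfrak q_n$ \cite{BD} and to spin
blocks of symmetric groups \cite{KLi}. Brundan and Savage \cite{BS} have
extended its degenerate form to categorical actions.

Our aim is to give a simpler proof of this isomorphism
(Theorem~\ref{th:main}). From \cite{KKT} we keep the shape of the map:
the local coordinates are theirs, and the generator $\sigma_a$ is a
rescaled intertwiner plus a polar term. What changes is the
verification.

\begin{enumerate}[(1)]
\item In \cite{KKT}, the cubic relation is obtained from the braid
relations for the intertwiners, together with an embedding of $\RC_n$
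into a twisted tensor product with $\Sym_n$. We use neither. The other
relations already force the defect of the cubic relation to interchange
$y_1$ and $y_3$. An element of length at most two cannot do this unless
it is zero (Proposition~\ref{prop:crit}). In particular, no basis
theorem for $\RC_n$ is needed.

\item In \cite{KKT}, the rescaling factor is shown to be a unit by
working on an auxiliary curve and checking seven cases for each of the
two families. We observe that the relevant conic $K(u,v)=0$ can always
be written locally as the graph of a function. A single substitution
then gives its equation at every edge and every odd vertex
(Lemma~\ref{lem:conic}).

\item The polar terms on both sides have the form $h+C_2hC_1$ for a
function $h$. Hence one identity (Lemma~\ref{lem:two}) gives both
quadratic relations, and the cancellation of poles becomes a statement
about one function.
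\end{enumerate}

The case $q^2=-1$, which is stated without proof in \cite[\S4.6]{KKT},
is included. No result of \cite{KKT} is used. Apart from standard
algebra, the only input is the basis theorem for $H_n$, which is already
needed to describe $\widehat H_n$.

The idea behind (1) has precedents. That the defect of a braid relation
permutes the polynomial generators is used by Brundan and Kleshchev in
the proof of \cite[Theorem 2.2]{BK1}, and Denomme \cite{Den} obtains
braid-like relations for quiver Hecke algebras by dividing out
polynomial torsion. For ordinary Hecke algebras of type $A$, a
simultaneous treatment of the degenerate and non-degenerate cases was
given by Kong and Li \cite{KoLi}.

In Section~2, we recall $\RC_n$ and prove a criterion for its relations.
In Section~3, we prove the isomorphism. Section~4 is a supplement, on
which the isomorphism does not depend. There the same criterion gives a
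short proof of the basis theorem for an arbitrary $\RC_n$, and we
recover the weak Morita superequivalence with the quiver Hecke
superalgebras \cite[Theorem 3.13]{KKT}.

\section{Quiver Hecke-Clifford superalgebras}

In this section, $\cor$ is a commutative ring containing $1/2$.

\subsection{Intertwiners}
Let $W_n$ be the group of signed permutations. It is generated by
$\Sym_n=\langle s_1,\dots,s_{n-1}\rangle$ and the sign changes
$c_1,\dots,c_n$. Let $\Cl_n$ be the Clifford superalgebra with odd
generators $C_p$ and relations $C_pC_{p'}+C_{p'}C_p=2\delta_{p,p'}$. It
has the basis $C^\eta=C_1^{\eta_1}\cdots C_n^{\eta_n}$
($\eta\in\{0,1\}^n$).

For a commutative algebra $\CK$ with an action of $W_n$, we write
$\CK\Cl_n$ for $\CK\otimes\Cl_n$ with the rule $C_ph=c_p(h)C_p$
($h\in\CK$). The group $\Sym_n$ acts on $\CK\Cl_n$, and an element of
$\CK$ fixed by all the $c_p$ is central. An element $\phi$ of a larger
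algebra is an \emph{$s_a$-intertwiner} if $\phi x=s_a(x)\phi$ for all
$x\in\CK\Cl_n$.

Most of our elements are defined for $n=2$, where we put $s=s_1$. For
such an element $x$, we denote by $x_{a,b}$ its copy in the positions
$a,b$. Thus $w(x_{a,b})=x_{w(a),w(b)}$ for $w\in\Sym_n$. For $h\in\CK$,
set
\[
\br{h}=h+C_2hC_1,\qquad N(h)=h\,s(h)+c_2\bigl(h\,s(h)\bigr).
\]

\begin{lemma}\label{lem:two}
Assume that $s(h)=c_1c_2(h)=\xi-h$ for some $\xi\in\cor$. Then $N(h)$ is
$W_2$-invariant, and the following hold.
\begin{enumerate}[{\rm (i)}]
\item $\br{h}C_1=C_2\br{h}$ and $\br{h}C_2=C_1\br{h}+\xi(C_2-C_1)$.
\item If $\phi$ is an $s$-intertwiner and $t=\phi+\br{h}$, then
$t^2-\xi t=\phi^2-N(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The product $h\,s(h)$ is fixed by $s$ and $c_1c_2$, so $N(h)$ is
invariant. Put $h'=c_2(h)$. Then $c_1(h)=\xi-h'$ and
$\br{h}=h-h'C_1C_2$, which gives (i). Moreover,
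\[
s\br{h}=s(h)+h'C_1C_2=\xi-\br{h},\qquad
\br{h}\cdot s\br{h}=h\,s(h)+h'(\xi-h')=N(h).
\]
Now (ii) follows from
$t^2-\xi t=\phi^2+(\br{h}+s\br{h}-\xi)\phi-\br{h}(\xi-\br{h})$.
\end{proof}

\subsection{The superalgebra $\RC_n$}\label{sec:RC}
Let $J$ be a finite set with an involution $c$, and set
\[
\CP_n=\bigoplus_{\nu\in J^n}\cor[y_1,\dots,y_n]\,e(\nu),
\]
where the $e(\nu)$ are orthogonal idempotents. The group $\Sym_n$
permutes the positions, and $c_p$ sends $y_p$ to $-y_p$ and applies $c$
to $\nu_p$. Fix polynomials $\tQ_{i,j}$ ($i,j\in J$) such that
\begin{equation}\label{eq:Q}
\tQ_{i,j}(u,v)=\tQ_{j,i}(v,u)=\tQ_{ci,j}(-u,v),\qquad \tQ_{i,i}=0.
\end{equation}
For $n=2$, put
\begin{gather*}
\bQ=\sum_{i,j}\tQ_{i,j}(y_1,y_2)e(i,j),\qquad
\be=\sum_{i}e(i,i),\qquad \theta=\be+c_2(\be)C_1C_2,\\
h=\frac{\be}{y_2-y_1},\qquad f=\br{h},\qquad \bR=\bQ+N(h).
\end{gather*}
From now on, $h$ denotes this element. It satisfies the hypothesis of
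Lemma~\ref{lem:two} with $\xi=0$, and $\bQ$ and $\bR$ are
$W_2$-invariant. Since $f=h+(y_1+y_2)^{-1}c_2(\be)C_1C_2$, we have
\begin{equation}\label{eq:f}
fe(\nu)=e(s\nu)f,\qquad y_2f-fy_1=\theta_{1,2},\qquad
fy_2-y_1f=\theta_{2,1}.
\end{equation}
In this notation, \cite[Definition 3.5]{KKT} reads as follows.

\begin{definition}
The superalgebra $\RC_n$ is generated by $\CP_n\Cl_n$ and even elements
$\sigma_1,\dots,\sigma_{n-1}$, subject to
\begin{enumerate}[{\rm (R1)}]
\item $\sigma_ae(\nu)=e(s_a\nu)\sigma_a$, \
$\sigma_aC_p=C_{s_a(p)}\sigma_a$, \ and $\sigma_ay_p=y_p\sigma_a$ for
$p\ne a,a+1$,
\item $y_{a+1}\sigma_a-\sigma_ay_a=\theta_{a,a+1}$, \
$\sigma_ay_{a+1}-y_a\sigma_a=\theta_{a+1,a}$,
\item $\sigma_a^2=\bQ_{a,a+1}$,
\item $\sigma_a\sigma_b=\sigma_b\sigma_a$ for $|a-b|>1$,
\item $\sigma_{a+1}\sigma_a\sigma_{a+1}-\sigma_a\sigma_{a+1}\sigma_a
=f_{a,a+2}(\bQ_{a+1,a+2}-\bQ_{a,a+1})$.
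\end{enumerate}
\end{definition}

The denominators in (R5) cancel by \eqref{eq:Q}. Fix a reduced
expression for each $w\in\Sym_n$, and let $\sigma_w$ be the
corresponding product. Modulo shorter words, the $\sigma_a$ are
intertwiners, have square zero and satisfy the braid relations. Hence
\begin{equation}\label{eq:span}
\text{the elements $C^\eta\sigma_w$ span $\RC_n$ as a left
$\CP_n$-module.}
\end{equation}
The completion of $\RC_n$ is
$\HRC_n=\cor[[y_1,\dots,y_n]]\otimes_{\cor[y_1,\dots,y_n]}\RC_n$, with
the multiplication extended by continuity in the
$(y_1,\dots,y_n)$-adic topology.

\subsection{A criterion for the relations}
Let $\CK\supset\CP_n$ be a commutative algebra to which the action of
$W_n$ extends. Assume that the non-zero-divisors of
$\cor[y_1,\dots,y_n]$ are invertible in $\CK$.

\begin{prop}\label{prop:crit}
Let $\phi_1,\dots,\phi_{n-1}$ lie in an algebra containing $\CK\Cl_n$,
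and let $M_a$ be the left $\CK\Cl_n$-span of $1$, $\phi_a$,
$\phi_{a+1}$, $\phi_a\phi_{a+1}$, $\phi_{a+1}\phi_a$. Assume that
\begin{enumerate}[{\rm (a)}]
\item $\phi_a$ is an $s_a$-intertwiner and $\phi_a^2=\bR_{a,a+1}$,
\item $\phi_a\phi_b=\phi_b\phi_a$ for $|a-b|>1$,
\item $\phi_{a+1}\phi_a\phi_{a+1}\equiv\phi_a\phi_{a+1}\phi_a \pmod{M_a}$.
\end{enumerate}
Then the elements $\sigma_a=\phi_a+f_{a,a+1}$ satisfy {\rm (R1)--(R5)}.
\end{prop}

\begin{proof}
The relations (R1)--(R3) follow from \eqref{eq:f} and
Lemma~\ref{lem:two}. The relation (R4) follows from (b), because
$f_{a,a+1}$ is even and involves only the positions $a,a+1$.

For (R5), take $a=1$ to simplify the notation. Let $\Delta$ be its left
side minus its right side. Expanding the products and using (a) and (c),
we see that $\Delta\in M_1$. By (R1) and (R2),
\begin{align*}
y_3\sigma_2\sigma_1\sigma_2-\sigma_2\sigma_1\sigma_2y_1
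&=\theta_{2,3}\sigma_1\sigma_2+\theta_{1,3}\sigma_2^2,\\
y_3\sigma_1\sigma_2\sigma_1-\sigma_1\sigma_2\sigma_1y_1
&=\theta_{2,3}\sigma_1\sigma_2+\theta_{1,3}\sigma_1^2.
\end{align*}
The difference is $\theta_{1,3}(\bQ_{2,3}-\bQ_{1,2})$. As
$y_3f_{1,3}-f_{1,3}y_1=\theta_{1,3}$, this means that
$y_3\Delta=\Delta y_1$. In the same way, for $\{a,b\}=\{1,2\}$,
\[
\sigma_a\sigma_b\sigma_ay_3-y_1\sigma_a\sigma_b\sigma_a
=\theta_{2,1}\sigma_2\sigma_1+\theta_{3,1}\sigma_a^2,
\]
which gives $\Delta y_3=y_1\Delta$. Hence $\Delta Y=-Y\Delta$ for the
element $Y=y_3^2-y_1^2$, which is central in $\CK\Cl_n$.

Consider the commuting operators $x\mapsto w(Y)x-xY$, where $w$ runs
over the five elements of $\Sym_3$ of length at most two. Each of them
kills one of the five summands of $M_1$, so their product kills $M_1$.
Applying this product to $\Delta$, we obtain
\[
\prod_w\bigl(w(Y)+Y\bigr)\cdot\Delta=0.
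\]
Only the longest element of $\Sym_3$ sends $Y$ to $-Y$. Therefore each
factor has a coefficient $\pm1$ or $\pm2$, and is invertible in $\CK$.
Thus $\Delta=0$.
\end{proof}

\section{Relation to the affine Hecke-Clifford and Sergeev
superalgebras}

In this section, $\cor$ is an algebraically closed field of
characteristic $\ne2$.

\subsection{The superalgebra $H_n$}
We treat the Hecke-Clifford case (HC) and the Sergeev case (S) together,
using the following data. In the case (HC), we fix $q\in\cor^\times$
with $q^2\ne1$.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccccc}
&\xi&V&c(X)&\pr(X)&\kappa&K(u,v)\\ \hline
\text{(HC)}&q-q^{-1}&\cor^\times&X^{-1}&X+X^{-1}&
\frac{\xi X_2}{X_2-X_1}&(u-v)^2-\xi^2(uv-4)\\
\text{(S)}&0&\cor&-X&X^2&\frac{1}{X_2-X_1}&(u-v)^2-2(u+v)
\end{array}
\]
Let $P_n$ be the coordinate ring of $V^n$, with coordinates
$X_1,\dots,X_n$ and the action of $W_n$ defined by $c$. Put
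$u_p=\pr(X_p)$.

\begin{definition}
The superalgebra $H_n$ is generated by $P_n\Cl_n$ and even elements
$T_1,\dots,T_{n-1}$. The $T_a$ satisfy the braid relations, $T_a$
commutes with $X_p$ and $C_p$ for $p\ne a,a+1$, and
\begin{gather*}
T_a^2=\xi T_a+1,\qquad T_aC_a=C_{a+1}T_a,\\
\begin{cases}
(T_a+\xi C_aC_{a+1})X_aT_a=X_{a+1}&\text{in the case {\rm (HC)},}\\
T_aX_a=X_{a+1}T_a-1-C_aC_{a+1}&\text{in the case {\rm (S)}.}
\end{cases}
\end{gather*}
\end{definition}

The basis theorem states that
\begin{equation}\label{eq:basis}
\text{$H_n$ is a free left $P_n$-module with basis $\{C^\eta T_w\}$;}
\end{equation}
see \cite[Theorem 2.2]{BK1} and \cite[Theorem 14.2.2]{Kle}. (The
standing restriction on $q$ in \cite{BK1} is immaterial here. The
monomials span over $\mathbb Z[q^{\pm1}]$, so the generic case implies
all the others.)

\subsection{Completion and intertwiners}
We have $s(\kappa)=c_1c_2(\kappa)=\xi-\kappa$, and
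\begin{equation}\label{eq:comm}
T_ax-s_a(x)T_a=\br{\kappa}_{a,a+1}\,x-s_a(x)\br{\kappa}_{a,a+1}
\qquad(x\in P_n\Cl_n).
\end{equation}
Indeed, both sides obey the same Leibniz rule, so it suffices to take
$n=2$ and to test the generators. For $C_1$ and $C_2$, use
Lemma~\ref{lem:two}\,(i) and $T_1^{-1}=T_1-\xi$. For $X_1$ and $X_2$,
both sides equal $-\xi(X_2+C_1C_2X_1)$ and $\xi(1-C_1C_2)X_2$,
respectively, in the case (HC). They equal $-1-C_1C_2$ and $1-C_1C_2$ in
the case (S). It also follows that \eqref{eq:comm} lies in $P_n\Cl_n$,
and that $Z=P_n^{W_n}$ is central in $H_n$.

Let $J\subset V$ be a finite subset stable under $c$. Let
\[
\CO_n=\bigoplus_{\nu\in J^n}\cor[[X_1-\nu_1,\dots,X_n-\nu_n]]\,e(\nu)
\]
be the completion of $P_n$ along $J^n$, and let $\CK_n$ be its total
ring of fractions. Since $J^n$ is $W_n$-stable, both rings are obtained
from $P_n$ by a base change over $Z$. Hence
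\[
\widehat H_n=\CO_n\otimes_{P_n}H_n\ \subset\ \CK_n\otimes_{P_n}H_n
\]
are superalgebras, and \eqref{eq:comm} holds for $x\in\CK_n\Cl_n$. The
first one is the completion denoted by $\mathcal{OHC}_n$ or
$\overline{\mathcal{OHC}}_n$ in \cite{KKT}.

Thus $\Phi_a=T_a-\br{\kappa}_{a,a+1}$ is an $s_a$-intertwiner; it is the
one introduced in \cite{JN,Naz}. By Lemma~\ref{lem:two}\,(ii), we have
$\Phi_a^2=F_{a,a+1}$, where
\begin{equation}\label{eq:F}
F=1+N(\kappa)=\frac{K(u_1,u_2)}{(u_1-u_2)^2}.
\end{equation}
The last equality is immediate in the case (S). In the case (HC), put
$A=X_1/X_2+X_2/X_1$, and use $\kappa\,s(\kappa)=-\xi^2/(A-2)$,
$A+c_2A=u_1u_2$ and $(A-2)(c_2A-2)=(u_1-u_2)^2$.

\subsection{Dynkin diagram}
The vertices are the points of the target $\cor$ of $\pr$. Two vertices
$i\ne j$ are \emph{adjacent} if $K(i,j)=0$. Set $d_i=2$ if $\pr^{-1}(i)$
is a single point, and $d_i=1$ otherwise. We call $i$ \emph{odd} if
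$d_i=2$; this happens exactly when $K(i,i)=0$. Put
\[
g(\la)=2\,\frac{\la+\la^{-1}}{q+q^{-1}}\ \text{ in the case (HC)},
\qquad g(\la)=\la^2-\tfrac14\ \text{ in the case (S)}.
\]
Set $m_i=2$ if $g^{-1}(i)$ is a single point, and $m_i=1$ otherwise.
When $q^2=-1$, we do not use $g$ and set $m_i=1$ for all $i$.

The Cartan matrix is given by $a_{i,j}=-d_im_j$ for adjacent vertices
and $a_{i,j}=0$ for the other pairs $i\ne j$. It is symmetrized by
$(\alpha_i,\alpha_i)=2m_i/d_i$. This is the Cartan datum of
\cite[\S4.4, \S4.6, \S5.2]{KKT}. The types of its connected components
are listed there, but we shall not need the list.

Let $I=\pr(J)$, and choose a preimage $i^\dag\in J$ of each $i\in I$.
For $i\ne j$ in $I$, put
\[
\tQ_{i^\dag,j^\dag}(u,v)=
\begin{cases}
\pm(u^{-a_{i,j}}-v^{-a_{j,i}})&\text{if $i$ and $j$ are adjacent,}\\
1&\text{otherwise,}
\end{cases}
\]
with any choice of signs compatible with \eqref{eq:Q}. The conditions
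\eqref{eq:Q} determine the remaining polynomials. Let $\RC_n$ be the
corresponding superalgebra.

\begin{theorem}\label{th:main}
In both cases {\rm (HC)} and {\rm (S)}, there is an isomorphism of
superalgebras $\HRC_n\simeq\widehat H_n$. It fixes $e(\nu)$ and $C_p$,
and sends $y_pe(\nu)$ to a unit multiple of $(X_p-\nu_p)e(\nu)$.
\end{theorem}

The last property shows that the cyclotomic ideals of the two
completions correspond to each other.

\subsection{Proof of Theorem~\ref{th:main}}

\subsubsection{Strategy of the proof}
We choose coordinates $y_p$ in $\CO_n$ for which $\bR/F$ is a unit. This
allows us to rescale $\Phi_a$ so that Proposition~\ref{prop:crit}
applies. We write $\doteq$ for equality up to a unit in a power series
ring. If $\zeta$ is a local coordinate, then
$\zeta(u)-\zeta(v)\doteq u-v$.

\begin{lemma}\label{lem:conic}
One can choose a local coordinate $\zeta_i\in\cor[[u-i]]$ at every
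vertex $i$ so that the following holds. In $\cor[[u_1-i,u_2-j]]$, with
$z_1=\zeta_i(u_1)$ and $z_2=\zeta_j(u_2)$,
\[
K(u_1,u_2)\doteq
\begin{cases}
z_1^{m_j}-z_2^{m_i}&\text{if $i$ and $j$ are adjacent,}\\
z_1+z_2&\text{if $i=j$ is odd.}
\end{cases}
\]
\end{lemma}

For all other pairs $(i,j)$, we have $K\doteq1$ by definition. The lemma
is proved in \S\ref{sec:conic}.

\subsubsection{Definition of $y_p$}
The function $\zeta_i(\pr X)$ vanishes to order $d_i$ at $i^\dag$. We
take a $d_i$-th root of it as the component of $y\in\CO_1$ at $i^\dag$.
If $d_i=2$, then $c(y)=\pm y$ there, and the sign is negative because
$c$ acts by $-1$ on the tangent space. If $d_i=1$, we define the
component at $c(i^\dag)$ by requiring $c(y)=-y$.

Let $y_p\in\CO_n$ be the copy of $y$ in the position $p$. Then
$\CO_n=\bigoplus_\nu\cor[[y_1,\dots,y_n]]e(\nu)$ is the completion of
$\CP_n$, compatibly with the action of $W_n$.

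\subsubsection{Definition of $\sigma_a$}

\begin{lemma}\label{lem:G}
There is a unit $G\in\CO_2$, fixed by $c_1$ and $c_2$, such that
\[
G\,s(G)\,F=\bR\qquad\text{and}\qquad h-G\kappa\in\CO_2.
\]
\end{lemma}

\begin{proof}
On the component $(i^\dag,j^\dag)$, we have $z_1=y_1^{d_i}$ and
$z_2=y_2^{d_j}$. Restriction to these components identifies the elements
$G\in\CO_2$ fixed by $c_1,c_2$ with the families
$G^{ij}\in\cor[[z_1,z_2]]$ ($i,j\in I$).

If $i\ne j$, then $u_1-u_2\doteq1$, and
$\bR=\tQ_{i^\dag,j^\dag}(y_1,y_2)\doteq K$ by Lemma~\ref{lem:conic}. If
$i=j$, then $u_1-u_2\doteq z_1-z_2$, and $\bR=N(h)$ equals
\[
\frac{-1}{(z_1-z_2)^2}\quad\text{or}\quad
\frac{-1}{(y_1-y_2)^2}+\frac{-1}{(y_1+y_2)^2}
=\frac{-2(z_1+z_2)}{(z_1-z_2)^2}
\]
according as $d_i=1$ or $2$. By \eqref{eq:F} and Lemma~\ref{lem:conic},
the $W_2$-invariant element $U=\bR/F$ is therefore a unit of $\CO_2$.

Order $I$ arbitrarily, and put $G^{ij}=U^{ij}$ and $G^{ji}=1$ for $i<j$.
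On the component $(i^\dag,i^\dag)$, the ratio $\rho=h/\kappa$ is a unit.
The double poles of $\bR$ and $F$ along $y_1=y_2$ come only from their
terms $-h^2$ and $-\kappa^2$. Hence
$U^{ii}\equiv\rho^2 \pmod{y_1-y_2}$. Let $G^{ii}\in\cor[[z_1,z_2]]$ be
the square root of $U^{ii}$ with the same constant term as $\rho$. It is
symmetric by uniqueness, so $G\,s(G)=U$.

Since $G^{ii}+\rho$ is a unit, we have $G^{ii}\equiv\rho\pmod{y_1-y_2}$.
Thus $h-G\kappa=(\rho-G)\kappa$ is regular on the component
$(i^\dag,i^\dag)$. It is also regular on $(ci^\dag,ci^\dag)$, because
$c_1c_2(h-G\kappa)=-(h-G\kappa)-\xi G$. On the remaining components,
$h=0$ and $\kappa$ is regular.
\end{proof}

Set $\phi_a=G_{a,a+1}\Phi_a$, and let us check the hypotheses of
Proposition~\ref{prop:crit}. As $G_{a,a+1}$ is central in $\CK_n\Cl_n$,
the element $\phi_a$ is an $s_a$-intertwiner, with square $\bR_{a,a+1}$
by Lemma~\ref{lem:G}. The condition (b) is clear. For (c), take $a=1$.
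Since $G$ is a unit, $M_1$ contains every product with at most two
factors $\Phi_1,\Phi_2$. So, modulo $M_1$,
\[
\phi_1\phi_2\phi_1\equiv G_{1,2}G_{1,3}G_{2,3}\,T_1T_2T_1
=G_{2,3}G_{1,3}G_{1,2}\,T_2T_1T_2\equiv\phi_2\phi_1\phi_2.
\]
Hence the elements
\begin{equation}\label{eq:sigma}
\sigma_a=\phi_a+f_{a,a+1}=G_{a,a+1}T_a+\br{h-G\kappa}_{a,a+1}
\end{equation}
satisfy (R1)--(R5). They belong to $\widehat H_n$ by Lemma~\ref{lem:G}.
We obtain a homomorphism $\RC_n\to\widehat H_n$, which extends
continuously to $\HRC_n$.

By \eqref{eq:comm} and \eqref{eq:sigma}, the image of $\sigma_w$ lies in
$\CO_n^\times T_w+\sum_{\ell(v)<\ell(w)}\CO_n\Cl_nT_v$. By
\eqref{eq:basis}, the images of the $C^\eta\sigma_w$ thus form an
$\CO_n$-basis of $\widehat H_n$. These elements span $\HRC_n$ over
$\CO_n$ by \eqref{eq:span}, so the homomorphism is bijective. Only
Lemma~\ref{lem:conic} remains to be proved.

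\subsubsection{Proof of Lemma~\ref{lem:conic}}\label{sec:conic}
We first exclude the case $q^2=-1$. In the case (HC), let
$L=\cor^\times$, $\varpi=q^2$ and $\psi(\la)=\la-\la^{-1}$. In the case
(S), let $L=(\cor,+)$, $\varpi=1$ and $\psi(\la)=\la$. From now on we
write the group $L$ multiplicatively, with identity $1_L$; thus in the
case (S), $\varpi\la$ means $\la+1$ and $\la^{-1}$ means $-\la$.

We have $\varpi^2\ne1_L$, the fibers of $g$ are the sets
$\{\la,\la^{-1}\}$, and $\psi$ is a local coordinate at $1_L$ with
$\psi(\la^{-1})=-\psi(\la)$. Comparing coefficients in $v$, we find
\begin{equation}\label{eq:factor}
K(g(\la),v)=\bigl(v-g(\varpi\la)\bigr)\bigl(v-g(\varpi^{-1}\la)\bigr).
\end{equation}

Join each $\la\in L$ to $\varpi\la$. By \eqref{eq:factor}, the Dynkin
diagram is the quotient of this graph by inversion, with loops removed.
The components of the graph are lines or cycles, and inversion either
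exchanges two of them or acts on one as a reflection. Select one
component from each exchanged pair, and one half of each reflected
component. This gives points $\la_i\in g^{-1}(i)$ such that
$\la_j=\varpi^{\pm1}\la_i$ whenever $i$ and $j$ are adjacent. Define
$\zeta_i$ by
\[
\zeta_i(g(\la))=\psi(\la/\la_i)^{m_i}\qquad\text{for $\la$ near $\la_i$.}
\]
This is a local coordinate. If $m_i=1$, then $g$ is \'etale at $\la_i$.
If $m_i=2$, then the right side, like $g-i$, is invariant under
inversion and vanishes to order two.

Now let $K(i,j)=0$. By \eqref{eq:factor} and $\varpi^2\ne1_L$, the
points $\la_i$ and $\la_j$ cannot both be fixed by inversion. By
symmetry, we may assume $m_i=1$. Then we can write $u_1=g(\la)$ with
$\la$ near $\la_i$, and $z_1=\psi(\la/\la_i)$. Since
$\varpi^2\ne1_L$ and $\la_i^2\ne1_L$, we have
$g(\varpi\la_i)\ne g(\varpi^{-1}\la_i)$. Hence
$g(\varpi^\epsilon\la_i)=j$ for exactly one sign $\epsilon$, and
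\eqref{eq:factor} gives
\[
K(u_1,u_2)\doteq u_2-g(\varpi^\epsilon\la)
\doteq z_2-\zeta_j\bigl(g(\varpi^\epsilon\la)\bigr).
\]
If $i\ne j$, then $\varpi^\epsilon\la_i=\la_j$, and
$\zeta_j(g(\varpi^\epsilon\la))=z_1^{m_j}$. If $i=j$, then
$\varpi^\epsilon\la_i=\la_i^{-1}$. In this case
$g(\varpi^\epsilon\la)=g(\la_i^2/\la)$, and
$\zeta_i(g(\varpi^\epsilon\la))=\psi(\la_i/\la)=-z_1$. These are the two
asserted formulas.

Finally, let $q^2=-1$, so that $K(u,v)=(u+v-4)(u+v+4)$. Along any cycle
of the diagram, the edges with $i+j=4$ and those with $i+j=-4$
alternate. So there are signs $\epsilon_i$ which are opposite at
adjacent vertices. Put $\zeta_i=\epsilon_i(u-i)$. If $K(i,j)=0$, then
$K\doteq u_1+u_2-i-j=\epsilon_iz_1+\epsilon_jz_2$, as required.

This proves Lemma~\ref{lem:conic}, and with it Theorem~\ref{th:main}.
\qed

\section{Relation to the quiver Hecke superalgebras}

We return to an arbitrary commutative ring $\cor$ containing $1/2$ and
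to arbitrary data $J$, $c$, $\tQ$ as in \S\ref{sec:RC}.

\subsection{A basis of $\RC_n$}
The following is \cite[Corollary 3.9]{KKT}. Our proof adapts Rouquier's
device \cite{Rou} of splitting the right side of the quadratic relation
into two factors.

\begin{prop}\label{prop:pbw}
The elements $C^\eta\sigma_w$ form a basis of $\RC_n$ over $\CP_n$.
\end{prop}

\begin{proof}
Let $\CK^0$ be obtained from $\CP_n$ by inverting the non-zero-divisors
of $\cor[y_1,\dots,y_n]$, and put
\[
\CK=\CK^0[\,r_{a,b}\,;\,a\ne b\,]\big/(r_{a,b}r_{b,a}-\bR_{a,b}).
\]
It is free over $\CK^0$ on the monomials divisible by no product
$r_{a,b}r_{b,a}$. Let $\Sym_n$ permute the indices of the $r_{a,b}$, and
let the $c_p$ fix them. In $\CK\Cl_n\rtimes\Sym_n$, the elements
$\phi_a=r_{a,a+1}s_a$ satisfy the hypotheses of
Proposition~\ref{prop:crit}. The resulting homomorphism sends $\sigma_w$
to $r_ww$ plus shorter terms, where $r_w$ is a product of elements
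$r_{a,b}$ with $a<b$. Hence the spanning set \eqref{eq:span} is linearly
independent.
\end{proof}

\subsection{Weak Morita superequivalence}
Let $I\subset J$ now be a set of representatives for the orbits of $c$.
Put $|i|=1$ if $ci=i$, and $|i|=0$ otherwise; we call $i$ odd or even
accordingly. For $i,j\in I$, define $Q_{i,j}(x,x')$ from
$\tQ_{i,j}(u,v)$ by the substitution
\[
u^{1+|i|}=(-1)^{|i|}x^{1+|i|},\qquad v^{1+|j|}=(-1)^{|j|}x'^{\,1+|j|}.
\]
This substitution is invertible, so every family $Q$ allowed in
\cite[\S3.1]{KKT} arises in this way. Fix an $\Sym_n$-orbit
$I^\beta\subset I^n$, and let $\ell$ be the number of odd entries of its
elements.

\begin{definition}
The quiver Hecke superalgebra $\R_\beta$ is generated by orthogonal even
idempotents $e(\nu)$ $(\nu\in I^\beta)$ with sum $1$, and by elements
$x_p$, $\tau_a$. Write $i=\nu_a$ and $j=\nu_{a+1}$. The parities of
$x_pe(\nu)$ and $\tau_ae(\nu)$ are $|\nu_p|$ and $|i||j|$. We require
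$x_pe(\nu)=e(\nu)x_p$ and $\tau_ae(\nu)=e(s_a\nu)\tau_a$, and the
following relations after right multiplication by $e(\nu)$.
\begin{enumerate}[{\rm (i)}]
\item Generators $x_p,\tau_a$ involving disjoint positions supercommute.
\item $\tau_ax_{a+1}-(-1)^{|i||j|}x_a\tau_a
=x_{a+1}\tau_a-(-1)^{|i||j|}\tau_ax_a=\delta_{i,j}$.
\item $\tau_a^2=Q_{i,j}(x_a,x_{a+1})$.
\item The difference $\tau_{a+1}\tau_a\tau_{a+1}-\tau_a\tau_{a+1}\tau_a$
vanishes if $\nu_{a+2}\ne i$. If $\nu_{a+2}=i$, it equals
\[
\frac{D}{x_{a+2}-x_a}\quad(i\text{ even}),\qquad
(-1)^{|j|}(x_{a+2}-x_a)\frac{D}{x_{a+2}^2-x_a^2}\quad(i\text{ odd}),
\]
where $D=Q_{i,j}(x_{a+2},x_{a+1})-Q_{i,j}(x_a,x_{a+1})$.
\end{enumerate}
\end{definition}

Let $\RC_\beta$ be the direct factor of $\RC_n$ cut out by the $e(\nu)$
with $\nu\in W_nI^\beta$, and put $e^\dag=\sum_{\nu\in I^\beta}e(\nu)$.
The next theorem is \cite[Theorem 3.13]{KKT}. The change of generators
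is the one used there, and we include its verification for completeness.

\begin{theorem}
We have $\R_\beta\otimes\Cl_\ell\simeq e^\dag\RC_\beta e^\dag$, and this
superalgebra is Morita superequivalent to $\RC_\beta$. If
$\sqrt{-1}\in\cor$, then $\R_\beta$ and $\RC_\beta$ are therefore weakly
Morita superequivalent, that is, Morita superequivalent up to tensoring
direct factors with $\Cl_1$.
\end{theorem}

\begin{proof}
The even idempotent $e^\dag$ is full, since $e(c_p\nu)=C_pe(\nu)C_p$.
Also, $\Cl_2$ is a matrix superalgebra when $\sqrt{-1}\in\cor$. So only
the isomorphism needs proof.

Put $\gamma_{i,j}=1$ unless $i$ and $j$ are both odd. For odd $i\ne j$,
put $\gamma_{i,i}=1/2$ and choose $\gamma_{i,j}\gamma_{j,i}=-1/2$.
Define elements of $e^\dag\RC_\beta e^\dag$ by
\begin{gather*}
x_pe(\nu)=C_p^{|\nu_p|}y_pe(\nu),\qquad E_re(\nu)=C_{p_r}e(\nu),\\
\tau_ae(\nu)=\gamma_{i,j}(C_a-C_{a+1})^{|i||j|}\sigma_ae(\nu),
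\end{gather*}
where $p_1<\dots<p_\ell$ are the odd positions of $\nu$. The $E_r$
generate a copy of $\Cl_\ell$. They supercommute with the $x_p$, because
$C_py_p$ anticommutes with every $C_{p'}$. They supercommute with the
$\tau_a$ as well. Indeed, $(C_a-C_{a+1})\sigma_a$ anticommutes with
every $C_{p'}$, and if $|i||j|=0$, then $s_a$ preserves the order of the
odd positions.

We check the relations with $a=1$, omitting the factor $e(\nu)$. The
relation (i) is clear, and so is (ii) when $|i||j|=0$. If $i$ and $j$
are odd, then (R2) gives
\begin{align*}
\tau_1x_2+x_1\tau_1&=\gamma_{i,j}(1+C_1C_2)\theta_{2,1}=\delta_{i,j},\\
x_2\tau_1+\tau_1x_1&=\gamma_{i,j}(1-C_1C_2)\theta_{1,2}=\delta_{i,j}.
\end{align*}
The relation (iii) follows from $(C_1-C_2)(C_2-C_1)=-2$ and from
$x_p^2=-y_p^2$ at the odd positions.

For (iv), put $l=\nu_3$. Let $\omega_{ab}=C_a-C_b$ if the entries $a$
and $b$ of $(l,j,i)$ are both odd, and $\omega_{ab}=1$ otherwise. Moving
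the Clifford factors to the left in $\tau_1\tau_2\tau_1$ and in
$\tau_2\tau_1\tau_2$ produces $\omega_{12}\omega_{13}\omega_{23}$ and
$\omega_{23}\omega_{13}\omega_{12}$. These two products have a common
value $\omega$. It is $2(C_1-C_3)$ if $i,j,l$ are all odd, and otherwise
at most one factor differs from $1$. Hence
\[
\tau_2\tau_1\tau_2-\tau_1\tau_2\tau_1
=\gamma_{i,j}\gamma_{i,l}\gamma_{j,l}\,\omega\,
f_{1,3}(\bQ_{2,3}-\bQ_{1,2}).
\]
This is (iv) unless $l=i$ is odd and $j\ne i$. In that case,
$\gamma_{i,j}\gamma_{i,i}\gamma_{j,i}\,\omega
=\frac12(-1)^{|j|}(C_1-C_3)$, and (iv) follows from
\[
(C_1-C_3)f_{1,3}=2(C_1y_1-C_3y_3)(y_3^2-y_1^2)^{-1}
=2(x_3-x_1)(x_3^2-x_1^2)^{-1}.
\]

We have obtained a homomorphism
$\R_\beta\otimes\Cl_\ell\to e^\dag\RC_\beta e^\dag$. As in
\eqref{eq:span}, its source is spanned over $\Cl_\ell$ by the elements
$x^m\tau_we(\nu)$ ($m\in\mathbb Z_{\ge0}^n$, $w\in\Sym_n$,
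$\nu\in I^\beta$). By Proposition~\ref{prop:pbw}, its target is free
over $\Cl_\ell$ on the elements $y^m\sigma_we(\nu)$. Each of the former
is sent to the corresponding one of the latter, multiplied by a unit of
$\Cl_\ell$. Hence the homomorphism is bijective.
\end{proof}

\begin{thebibliography}{KoLi}

\bibitem[BD]{BD} J. Brundan and N. Davidson,
\emph{Type A blocks of super category $\mathcal O$}, arXiv:1606.05775.

\bibitem[BK1]{BK1} J. Brundan and A. Kleshchev,
\emph{Hecke-Clifford superalgebras, crystals of type $A_{2\ell}^{(2)}$
and modular branching rules for $\widehat S_n$},
Represent. Theory \textbf{5} (2001), 317--403.

\bibitem[BK2]{BK2} J. Brundan and A. Kleshchev,
\emph{Blocks of cyclotomic Hecke algebras and Khovanov-Lauda algebras},
Invent. Math. \textbf{178} (2009), 451--484.

\bibitem[BS]{BS} J. Brundan and A. Savage,
\emph{Isomeric Heisenberg and Kac-Moody categorification I},
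arXiv:2511.18587.

\bibitem[Den]{Den} R. Denomme,
\emph{Affine Hecke algebras and quiver Hecke algebras}, arXiv:1311.3745.

\bibitem[JN]{JN} A. Jones and M. Nazarov,
\emph{Affine Sergeev algebra and $q$-analogues of the Young symmetrizers
for projective representations of the symmetric group},
Proc. London Math. Soc. \textbf{78} (1999), 481--512.

\bibitem[KKT]{KKT} S.-J. Kang, M. Kashiwara and S. Tsuchioka,
\emph{Quiver Hecke superalgebras},
J. Reine Angew. Math. \textbf{711} (2016), 1--54. Numbering refers to
arXiv:1107.1039.

\bibitem[KL]{KL} M. Khovanov and A. Lauda,
\emph{A diagrammatic approach to categorification of quantum groups I},
Represent. Theory \textbf{13} (2009), 309--347.

\bibitem[Kle]{Kle} A. Kleshchev,
\emph{Linear and projective representations of symmetric groups},
Cambridge Tracts in Math. \textbf{163}, Cambridge Univ. Press, 2005.

\bibitem[KLi]{KLi} A. Kleshchev and M. Livesey,
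\emph{RoCK blocks for double covers of symmetric groups and quiver Hecke
superalgebras}, arXiv:2201.06870.

\bibitem[KoLi]{KoLi} F. Kong and Z.-W. Li,
\emph{The Brundan-Kleshchev isomorphism revisited}, arXiv:2102.06473.

\bibitem[Lus]{Lus} G. Lusztig,
\emph{Affine Hecke algebras and their graded version},
J. Amer. Math. Soc. \textbf{2} (1989), 599--635.

\bibitem[Naz]{Naz} M. Nazarov,
\emph{Young's symmetrizers for projective representations of the
symmetric group}, Adv. Math. \textbf{127} (1997), 190--257.

\bibitem[Rou]{Rou} R. Rouquier,
\emph{2-Kac-Moody algebras}, arXiv:0812.5023.

\end{thebibliography}

\end{document}
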